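\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\ff}{\mathbf{F}}
\newcommand{\kb}{{\bar k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\otimes}
\newcommand{\Ring}{\mathsf{Ring}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\unt}[1]{{#1}\langle e\rangle}
\newcommand{\dq}{/\!\!/}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{Amplification of plethories over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplification theorem of Borger and Wieland says that, over a Dedekind
domain, an action of a plethory satisfying a congruence is the same as an
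action of another plethory. We determine the rings and ideals for which this
remains true. For actions on torsion-free rings, the base must be Pr\"ufer
along the ideal, and this suffices. For actions on flat rings, the theorem
extends by exactly one dimension: a noetherian base must be regular of
dimension at most two along a Cartier divisor. When the congruence is given
by a flat quotient plethory, we construct an amplification along any
invertible ideal of any ring, and we describe its actions on all rings,
including those with torsion.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k=\zz[s,\pi]$, and let $R$ be a $k$-ring with a $k$-linear derivation
$d$ such that
\[
s\,d(r)\equiv 0 \bmod \pi R \qquad\text{for all } r\in R.
\]
If $R$ has no $\pi$-torsion, the congruence provides a new operator
$sd/\pi$. If $R$ is flat, it provides more, namely $d/\pi$. In the first case
the operators $d$ and $sd/\pi$ span a module isomorphic to the ideal
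$J=(\pi,s)$, and $J\tn J$ contains the non-zero torsion element
$\pi\tn s-s\tn\pi$. This is a warning, because the rules for applying
operators to products are recorded in such tensor squares.

Neither the ambiguity nor the torsion can occur over a Dedekind domain, and
there Borger and Wieland proved that congruences can be converted
into operators in great generality. Their language is that of plethories, the
objects that act on commutative rings, which go back to Tall and
Wraith~\cite{TW}. Let $\m$ be an ideal with zero annihilator in a ring $k$. By
a \emph{center} we mean a $k$-plethory $P$ with a surjection onto a
$k/\m$-plethory $Q$. A \emph{deformation} is an $\m$-torsion-free $P$-ring $R$
such that $P$ acts on $R/\m R$ through $Q$. An \emph{amplification} is a
$P$-plethory whose $\m$-torsion-free rings are precisely the deformations.
Their theorem \cite[7.1]{BW} states that if $k$ is a Dedekind domain and $P$
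is $\m$-torsion-free, then there is an $\m$-torsion-free amplification, and it
is initial among $P$-plethories that are deformations. The congruence
$F(r)\equiv r^p \bmod p$ leads in this way to the Witt vectors.

In this paper we find the exact range of that theorem. As the example shows,
there are two ways to read it over a general base. Call a module $M$
\emph{$\m$-flat} if it is $\m$-torsion-free and $M/\m M$ is flat over $k/\m$.
Over a Dedekind domain the second condition follows from the first. A
\emph{flat amplification} is an $\m$-flat $P$-plethory whose $\m$-flat rings
are precisely the $\m$-flat deformations.

\begin{thm*}
Every center has a flat amplification if and only if $\m$ is invertible and
every finitely generated ideal containing $\m$ has a resolution of length at
most one by finitely generated projective modules. The flat amplification is
then initial among $P$-plethories that are $\m$-flat deformations.
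\end{thm*}

So the theorem passes from curves to regular surfaces, such as those given by
$\zz[q]$ and $\zz_p[\![u]\!]$, and it fails on threefolds. With the other
reading it already fails on surfaces and on singular curves, and it cannot be
rescued by allowing torsion in the plethory.

\begin{thm*}
Every center has an amplification if and only if $\m$ and all finitely
generated ideals containing it are invertible. The amplification can then be
taken to be $\m$-torsion-free.
\end{thm*}

The counterexamples behind this statement have a non-flat $Q$, and they must.
Indeed, for flat $Q$ no condition on $k$ or on $P$ is needed.

\begin{thm*}
Every center with $Q$ flat over $k/\m$ has an amplification if and only if
$\m$ is invertible. There is then a canonical amplification $P^\sharp$. An
action of $P^\sharp$ on an arbitrary ring $R$ is an action of $P$ together
with a coherent factorization through $Q$ of the induced action on the
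derived reduction of $R$ modulo $\m$.
\end{thm*}

The derived reduction is here just a groupoid, and the meaning of the last
sentence is spelled out in \ref{derived}. The plethory $P^\sharp$ may have
torsion, and over a general base this is unavoidable even when $P$ is flat and
$Q$ is the trivial plethory.

Section one contains the definitions and the universal property. In section
two we state the first two theorems in a more precise form and prove the
existence assertions. The converses occupy sections three and four. In section
five we construct $P^\sharp$, and in section six we compute it for free
plethories.

Several earlier results are close to ours. Borger~\cite{Borger} constructs
the amplifications for Frobenius congruences over general rings, at invertible
maximal ideals with finite residue field. For group schemes, the counterpart
of amplification is the N\'eron blow-up. Mayeux, Richarz, and
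Romagny~\cite{MRR} study it along any Cartier divisor; they obtain a group
scheme when the blow-up is flat, and they point out the difficulty caused by
torsion in its self-products. The linear model for section two is the theorem
of Asensio Mayor and Mart\'inez Hern\'andez that flat envelopes exist over
coherent rings of weak dimension at most two (see~\cite{EMV}). The idea of
using the derived reduction comes from Bhatt and Scholze's description of
$\delta$-structures as derived Frobenius lifts \cite[Remark 2.5]{BS}. That
description has been extended to derived $\delta$-rings and $\lambda$-rings by
Holeman~\cite{Holeman}, H\"ubner~\cite{Hubner}, and Antieau, H\"ubner, Kubrak,
and Nuiten~\cite{AHKN}. We consider only ordinary rings, but arbitrary $P$ and
arbitrary flat $Q$. Finally, the divided points of section five are an
elementary counterpart of the derived Weil restrictions of Hekking, Khan, and
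Rydh~\cite{HKR}.

\section*{Conventions}

Rings are commutative. Throughout, $k$ is a ring, $\m$ is an ideal with zero
annihilator, and $\kb=k/\m$. Unmarked tensor products and $\Tor$ groups are
over $k$. A module is $\m$-torsion-free if no non-zero element is killed by
$\m$.

For plethories we follow~\cite{BW}. Thus $\Ring_P$ is the category of
$P$-rings, $\unt{k}$ is the trivial $k$-plethory, and a $P$-plethory is a
$k$-plethory with a map from $P$. Limits and colimits of $P$-rings are computed
on the underlying $k$-rings \cite[1.10]{BW}; in particular, coproducts are
tensor products. If $A$ is a cocommutative $k$-bialgebra, its symmetric algebra
$S(A)$ is a plethory whose rings are the $k$-rings with an action of the
bialgebra $A$ \cite[2.2--2.7]{BW}.

\section{Centers and deformations}

\subsection{}\label{operations}
\emph{Operations.}
The free $P$-ring on generators $e_1,\dots,e_n$ is $P_n=P^{\tn n}$. Its
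elements are the $n$-ary operations on $P$-rings, and $\Ring_P$ is the variety
of algebras with these operations. Thus a $P$-ring is the same as a
contravariant set-valued functor on the full subcategory
$\{P_n\}_{n\geq0}$ of $\Ring_P$ that takes finite coproducts to products.
A map $P\to P'$ of $k$-plethories is the same as a family of $k$-ring maps
$P_n\to P'_n$ respecting the generators and substitution. It is also the same
as a functor $\Ring_{P'}\to\Ring_P$ over $\Ring_k$.

\begin{lemma}\label{recognition}
Let $\mathsf V$ be a variety of algebras with finitary operations, and let
$U\colon\mathsf V\to\Ring_P$ be a functor preserving underlying sets. Let
$F_n$ be the free algebra on $n$ generators. If the natural map
$F_1^{\tn n}\to F_n$ is bijective for all $n\geq0$, then $F_1$ is a
$P$-plethory and $\mathsf V$ is its category of rings.
\end{lemma}

\begin{proof}
Filtered colimits and reflexive coequalizers are computed on underlying sets
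in both categories, so $U$ preserves them. They commute with binary
coproducts, and every algebra is a reflexive coequalizer of filtered colimits
of the $F_n$. The hypothesis therefore implies that $U$ preserves finite
coproducts, and hence all colimits. Since $\mathsf V$ is locally presentable,
$U$ has a right adjoint. Like any functor between varieties that preserves
underlying sets, it has a left adjoint and reflects isomorphisms. By the
reconstruction theorem \cite[4.9]{BW}, a complete and cocomplete category with
a functor to $\Ring_P$ having these three properties is the category of rings
for a $P$-plethory, namely its free object on one generator.
\end{proof}

\subsection{}\label{centers}
\emph{Centers.}
A \emph{center} $(P,Q)$ is a surjective map $P\to Q$ from a $k$-plethory to a
$\kb$-plethory, lying over $k\to\kb$. We write $I$ for its kernel, which
contains $\m P$. The $Q$-rings are the $P$-rings $R$ with $I\circ R=0$, and
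the tensor product of two of them is again a $Q$-ring. Because $\kb$ is a
$P$-ring, so is $R/\m R=\kb\tn R$ for every $P$-ring $R$. A
\emph{deformation} is an $\m$-torsion-free $P$-ring $R$ such that $R/\m R$ is
a $Q$-ring, that is, such that $I\circ R\subseteq\m R$.

An \emph{amplification} of the center is a $P$-plethory $P'$ such that
\begin{enumerate}
\item every $\m$-torsion-free $P'$-ring is a deformation,
\item the action of $P$ on any deformation extends uniquely to $P'$, and
\item every map of $P$-rings between deformations is a map of $P'$-rings.
\end{enumerate}
A \emph{flat amplification} is an $\m$-flat $P$-plethory that satisfies
(1)--(3) when only $\m$-flat rings are considered.

\begin{lemma}\label{mflat}
Suppose $\m$ is invertible. A module $M$ is $\m$-flat if and only if
$\Tor_1(M,k/J)=0$ for all finitely generated ideals $J\supseteq\m$. In that
case $\Tor_i(M,N)=0$ for all $i>0$ and all $\kb$-modules $N$. Tensor products
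of $\m$-flat modules are $\m$-flat.
\end{lemma}

\begin{proof}
The map $\m\to k$ is a projective resolution of $\kb$. So $M$ is
$\m$-torsion-free if and only if $\Tor_1(M,\kb)=0$, and then a free resolution
of $M$ reduces to one of $M/\m M$. This gives
$\Tor_i(M,N)=\Tor_i^{\kb}(M/\m M,N)$, and the first two statements follow from
the ideal criterion for flatness over $\kb$. If $M$ and $M'$ are $\m$-flat,
the sequence $0\to\m\tn M'\to M'\to M'/\m M'\to0$ stays exact after tensoring
with $M$. Thus $M\tn M'$ is $\m$-torsion-free, and its reduction is a tensor
product of flat $\kb$-modules.
\end{proof}

\begin{prop}\label{universal}
Suppose $\m$ is invertible, and let $P'$ be an amplification or a flat
amplification. If $P''$ is a $P$-plethory whose underlying $P$-ring is an
$\m$-flat deformation, there is a unique map $P'\to P''$ of $P$-plethories.
In particular, flat amplifications are unique.
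\end{prop}

\begin{proof}
By \ref{mflat}, each $P''_n$ is an $\m$-flat deformation, and hence a
$P'$-ring. Let $P'_n\to P''_n$ be the map of $P'$-rings preserving the
generators. Every map $P''_n\to P''_l$ of $P''$-rings is a map of $P'$-rings,
so these maps respect substitution and define a map of $P$-plethories.
Conversely, any map of $P$-plethories gives an action of $P'$ on $P''$
extending that of $P$, and it sends $\alpha$ to $\alpha\circ e$. There is only
one such action.
\end{proof}

\begin{lemma}\label{division}
Let $P'$ be an amplification, and let $f\in I$. There are finitely many
$a_j\in\m$ and $y_j\in P'$ such that $f(r)=\sum_j a_jy_j(r)$ for every element
$r$ of every deformation. The same holds for flat amplifications and $\m$-flat
deformations.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of the kernels of all maps of $P'$-rings from $P'$
to $\m$-torsion-free $P'$-rings. Then $P'/K$ is an $\m$-torsion-free
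$P'$-ring, and so a deformation. Hence $f=f\circ e$ lies in $\m P'+K$, which
is the assertion. A flat amplification is itself a deformation, so in that
case $f\in\m P'$.
\end{proof}

\section{Amplifications over surfaces}

\begin{thm}\label{thm-flat}
The following are equivalent.
\begin{enumerate}
\item The ideal $\m$ is invertible, and every finitely generated ideal
$J\supseteq\m$ has a resolution $0\to L_1\to L_0\to J\to0$ by finitely
generated projective modules.
\item Every center has a flat amplification.
\item Every center $(P,\unt{\kb})$ with $P$ flat over $k$ has a flat
amplification.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-tf}
The following are equivalent.
\begin{enumerate}
\item The ideal $\m$ is invertible, and so is every finitely generated ideal
containing it.
\item Every center has an $\m$-torsion-free amplification.
\item Every center $(P,\unt{\kb})$ with $P$ flat over $k$ has an
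$\m$-torsion-free amplification.
\item Every center $(P,Q)$ with $P$ a polynomial ring over $k$ has an
amplification, possibly with torsion.
\end{enumerate}
\end{thm}

In both theorems, (2) obviously implies the conditions after it. We prove
(1)$\Rightarrow$(2) in \ref{pf-existence}. The remaining implications are
proved in \ref{pf-flat}, \ref{pf-tf}, and \ref{pf-weak}.

\subsection{}
\emph{Examples.}
Let $k$ be noetherian and $\m$ invertible. Condition \ref{thm-flat}(1) holds
if and only if $k_\p$ is regular of dimension at most two for every prime
$\p\supseteq\m$. Indeed, taking $J=\p$ shows that the residue field of $k_\p$
has projective dimension at most two, and the converse holds because
projective dimension can be computed locally. Likewise \ref{thm-tf}(1) holds
if and only if these local rings are discrete valuation rings.

Without noetherian hypotheses, \ref{thm-flat}(1) holds whenever $\m$ is
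invertible and $\kb$ is a Pr\"ufer domain, since $J$ is then an extension of a
finitely generated projective $\kb$-module by $\m$. An example is the ideal
$(p)$ in the ring of Witt vectors of a perfect valuation ring of
characteristic $p$.

\begin{lemma}\label{closure}
Assume \ref{thm-flat}(1). For any center, the $\m$-flat deformations are
closed in $\Ring_P$ under finite coproducts, filtered colimits, and all limits.
\end{lemma}

\begin{proof}
The initial object $k$ is an $\m$-flat deformation. Tensor products are
covered by \ref{centers} and \ref{mflat}, and filtered colimits are clear.

Let $J\supseteq\m$ be finitely generated. By hypothesis, $k/J$ has a
resolution of length at most two by finitely generated projective modules. So
$\Tor_1(-,k/J)$ commutes with products, and a product of $\m$-flat rings is
$\m$-flat. Since $\m$ is finitely generated, we have
$\m\prod R_i=\prod\m R_i$, and so a product of deformations is a deformation.

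It remains to treat the equalizer $E$ of two maps $R\rightrightarrows R'$ of
$\m$-flat deformations. Let $N\subseteq R'$ be the image of their difference,
so that $R/E\cong N$ as modules. By \ref{mflat},
\[
\Tor_1(E,k/J)\cong\Tor_2(N,k/J)\cong\Tor_3(R'/N,k/J)=0.
\]
Thus $E$ is $\m$-flat. As $N$ is $\m$-torsion-free, the map
$E/\m E\to R/\m R$ is injective, and therefore $E/\m E$ is a $Q$-ring.
\end{proof}

\subsection{}\label{pf-existence}
\emph{Proof of (1)$\Rightarrow$(2) in \ref{thm-flat} and \ref{thm-tf}.}
Assume \ref{thm-flat}(1), and let $\mathsf D$ be the category of $\m$-flat
deformations. A full subcategory of a locally finitely presentable category
is reflective if it is closed under limits and filtered colimits
\cite[2.48]{AR}. So by \ref{closure}, $\mathsf D$ has a free object $P'$ on
one generator $e$, and its free object on $n$ generators is $F_n=P'^{\tn n}$.

Let $\mathsf V$ be the variety whose $n$-ary operations are the elements of
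$F_n$, with substitution given by the maps of $P$-rings between the $F_n$.
Its free algebras are the $F_n$, and the maps $P_n\to F_n$ give a functor
$\mathsf V\to\Ring_P$. By \ref{recognition}, $P'$ is a $P$-plethory with
$\Ring_{P'}=\mathsf V$.

Each $R\in\mathsf D$ is functorially a $P'$-ring, because
$\Ring_P(F_n,R)=R^n$. Conversely, let $R$ be an $\m$-flat $P'$-ring. The image
of $I$ in $P'$ lies in $\m P'$, so $R$ is a deformation. For $r\in R$, the map
$\alpha\mapsto\alpha(r)$ must be the unique map $P'\to R$ of $P$-rings that
sends $e$ to $r$. The action of $P'$ on $R$ is therefore the one just
constructed, and $P'$ is a flat amplification.

Now assume \ref{thm-tf}(1), which implies \ref{thm-flat}(1). Let
$J\supseteq\m$ be finitely generated. An $\m$-torsion-free module $M$ is
$J$-torsion-free, and since $J$ is invertible this means $\Tor_1(M,k/J)=0$.
So $\m$-torsion-free and $\m$-flat are the same condition, and $P'$ is an
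$\m$-torsion-free amplification. \qed

\section{Obstructions from derivations}

Let $\g$ be a Lie algebra that is projective as a $k$-module, and let
$P=S(U\g)$. This plethory is flat by the Poincar\'e--Birkhoff--Witt theorem,
and its rings are the $k$-rings on which $\g$ acts by $k$-linear derivations.
The counit of $U\g$ defines a center $(P,\unt{\kb})$, whose deformations are
the $\m$-torsion-free $P$-rings $R$ with $\g R\subseteq\m R$. We will test
amplifications on the $P$-rings $k\oplus M$, where $M$ is a $\g$-module and
$M^2=0$.

\begin{lemma}\label{dual-basis}
Let $Z$ be a submodule of $k^n$, and let $P'$ be a $k$-plethory. Suppose that
for each finitely generated free module $N$ and each
$\nu\in Z\tn N\subseteq N^n$, the square-zero extension
\[
R(N,\nu)=k\oplus(kx\oplus kx'\oplus N)
\]
is given an action of $P'$, and that every linear map $\varphi\colon N\to N'$
induces a map $R(N,\nu)\to R(N',\varphi\nu)$ of $P'$-rings. Suppose also that
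there are finitely many $z_j\in Z$ and $y_j\in P'$ such that
$\nu=\sum_j z_j\,y_j(x)$ in $R(N,\nu)^n$ for all $(N,\nu)$. Then $Z$ is
finitely generated and projective.
\end{lemma}

\begin{proof}
Let $\lambda_j(\nu)$ be the component of $y_j(x)$ in $N$. The maps of sets
$\lambda_j\colon Z\tn N\to N$ are natural in $N$. For $z,z'\in Z$, naturality
for the two projections $k^2\to k$ shows that $\lambda_j$ sends
$(z,z')\in Z\tn k^2$ to $(\lambda_j(z),\lambda_j(z'))$. Naturality for an
arbitrary linear map $k^2\to k$ then shows that $\lambda_j\colon Z\to k$ is
linear. Taking $N=k$ in the hypothesis gives $z=\sum_j\lambda_j(z)z_j$ for all
$z\in Z$. Hence $Z$ is a retract of a finitely generated free module.
\end{proof}

\begin{prop}\label{invertible}
Let $P=S(k[d])$ be the plethory of a single derivation. If $(P,\unt{\kb})$ has
an amplification or a flat amplification, then $\m$ is invertible.
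\end{prop}

\begin{proof}
Take $n=1$ and $Z=\m$. Let $d$ act on $R(N,\nu)$ by $dx=\nu$, $dx'=0$, and
$dN=0$. These rings are free over $k$, and they are deformations because
$\nu\in\m N$. Applying \ref{division} to $f=d$ supplies the $z_j$ and $y_j$ of
\ref{dual-basis}. So $\m$ is a finitely generated projective ideal. Its
annihilator is zero, so it has rank one everywhere.
\end{proof}

This $P$ is a polynomial ring. Every condition in \ref{thm-flat} and
\ref{thm-tf} therefore implies that $\m$ is invertible, and \emph{we assume
from now on that it is}.

\subsection{}\label{heisenberg}
\emph{A Heisenberg center.}
Fix $s_1,\dots,s_n\in k$. Let $\h$ be the Lie algebra with basis
$u,v,d_1,\dots,d_n$ in which the $d_i$ are central and
$[u,v]=\sum_i s_id_i$. We use the center associated to the subalgebra
\[
\g=ku\oplus\m v\oplus\m d_1\oplus\dots\oplus\m d_n .
\]
Let $R$ be a deformation. Since $\m R=\m\tn R$, every linear map $\m\to\m R$
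is multiplication by a unique element of $R$. So the actions of $\m v$ and
$\m d_i$ come from unique operators $v$ and $d_i$ on $R$. By
torsion-freeness, these are derivations, they satisfy the relations of $\h$,
and they commute with maps of deformations. Thus a deformation is an
$\m$-torsion-free $k$-ring with an action of $\h$ such that
$uR\subseteq\m R$. On any such ring, the operator $\sum_i s_id_i=[u,v]$ takes
values in $\m R$.

For a module $N$ and $\nu\in N^n$, we make $kx\oplus kx'\oplus N$ an
$\h$-module by
\[
vx=x',\qquad ux'=\sum_i s_i\nu_i,\qquad d_ix=\nu_i,
\]
all other values of $u,v,d_i$ on $x$, $x'$, and $N$ being zero. The
corresponding ring $R(N,\nu)$ is a deformation if $N$ is $\m$-torsion-free and
$\sum_i s_i\nu_i\in\m N$.

\subsection{}\label{pf-flat}
\emph{Proof of (3)$\Rightarrow$(1) in \ref{thm-flat}.}
Write $J=\m+(s_1,\dots,s_n)$, and put
$Z=\{z\in k^n\mid\sum_i s_iz_i\in\m\}$. There is an exact sequence
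\[
0\longrightarrow Z\longrightarrow k^n\oplus\m\longrightarrow J\longrightarrow0,
\]
so it is enough to show that $Z$ is finitely generated and projective.

Let $P'$ be a flat amplification of the center in \ref{heisenberg}. It is a
deformation, so $\sum_i s_i\,d_i(e)\in\m P'$. Now $Z/\m k^n$ is the kernel of
$(s_i)\colon\kb^n\to\kb$, and $P'/\m P'$ is flat over $\kb$. It follows that
\[
(d_1(e),\dots,d_n(e))=\sum_j z_jy_j
\]
for some $z_j\in Z$ and $y_j\in P'$, first modulo $\m$, and then exactly
because $\m k^n\subseteq Z$.

For $N$ free and $\nu\in Z\tn N$, the ring $R(N,\nu)$ is an $\m$-flat
deformation. Evaluation at $x$ is a map $P'\to R(N,\nu)$ of deformations, so
it commutes with the $d_i$. It therefore takes the displayed equation to
$\nu=\sum_j z_jy_j(x)$. Now apply \ref{dual-basis}. \qed

\subsection{}\label{local}
\emph{Local notation.}
For the rest of this section and all of the next, fix $s\in k$ and a prime
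$\p\supseteq\m$. Put $\sO=k_\p$, choose a generator $\pi$ of $\m\sO$, and let
$J=\pi\sO+s\sO$. An element of $\sO\tn P'$ defines an operation on those
$P'$-rings that are $\sO$-rings, and it commutes with maps of $P'$-rings.

\begin{lemma}\label{prufer}
If $\pi\tn s=s\tn\pi$ in $J\tn J$ for every choice of $s$ and $\p$, then
\ref{thm-tf}(1) holds.
\end{lemma}

\begin{proof}
The equation prevents $\pi$ and $s$ from being linearly independent in
$J/\p J$. By Nakayama's lemma, one of them divides the other. Every element of
$\sO$ is a unit multiple of an element of $k$, so every element of $\sO$ is a
divisor or a multiple of $\pi$. Let $t$ and $t'$ be divisors of $\pi$; they
are not zero-divisors. If $(\pi/t)t'$ is a multiple of $\pi$, then $t$ divides
$t'$. If it is a divisor of $\pi$, then $t'$ divides $t$. So every finitely
generated ideal of $\sO$ containing $\pi$ is generated by a divisor of $\pi$.
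A finitely generated ideal of $k$ containing $\m$ is thus free of rank one at
every prime, and hence invertible.
\end{proof}

\subsection{}\label{pf-tf}
\emph{Proof of (3)$\Rightarrow$(1) in \ref{thm-tf}.}
In \ref{heisenberg}, take $n=2$ and $(s_1,s_2)=(s,0)$. Let $P'$ be an
$\m$-torsion-free amplification. It is a deformation, so we can define
$\alpha_1=d_1(e)$ and $\alpha_2=d_1(d_2(e))$ in $P'$, and there are
$\beta_i\in\sO\tn P'$ with $\pi\beta_i=s\alpha_i$. As $\pi$ is not a
zero-divisor in $\sO\tn P'$, we have
\[
\alpha_1\beta_2=\beta_1\alpha_2 .
\]
We will evaluate this identity on a tensor product of deformations.

Let $M=\sO x\oplus\sO x'\oplus J\ep$ be the $\h$-module with
$vx=x'$, $ux'=s\pi\ep$, $d_1x=\pi\ep$, and all other values zero. Here $\ep$
is just a label for the last summand. Let $M'=M\oplus M$, where $u,v,d_1$ act
diagonally and $d_2(a,b)=(0,a)$. The square-zero extensions $R=\sO\oplus M$
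and $R'=\sO\oplus M'$ are deformations, and so is $\sO$. Therefore $R\tn R'$
is a $P'$-ring, and its projections to $R$ and $R'$ are maps of $P'$-rings.

The intersection of the kernels of these projections is $M\tn M'$. So for
$r=x\tn1+1\tn(x,0)$ we have, modulo $M\tn M'$,
\begin{align*}
\alpha_1(r)&\equiv\pi\ep\tn1+1\tn(\pi\ep,0), &
\alpha_2(r)&\equiv1\tn(0,\pi\ep),\\
\beta_1(r)&\equiv s\ep\tn1+1\tn(s\ep,0), &
\beta_2(r)&\equiv1\tn(0,s\ep).
\end{align*}
Since $M\tn M'$ is killed by $M$ and by $M'$, the identity becomes
$\pi\ep\tn(0,s\ep)=s\ep\tn(0,\pi\ep)$. This equation takes place in a direct
summand isomorphic to $J\tn J$, and so \ref{prufer} applies. \qed

\section{An obstruction from associativity}

The identity just used need not hold in an amplification with torsion. To
exclude such amplifications, we compute one operation on a triple product in
two ways.

\subsection{}\label{cube}
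\emph{A center with eight operators.}
Let $A$ be the free associative $k$-algebra on symbols $D_T$, one for each
subset $T$ of $\{1,2,3\}$. It is important that $D_\varnothing$ is a generator
and not the unit. We make $A$ a cocommutative bialgebra by
\[
\Delta(D_T)=\sum_{T=U\sqcup U'}D_U\tn D_{U'},
\]
with counit equal to $1$ on $D_\varnothing$ and $0$ on the other generators.
The plethory $P=S(A)$ is a polynomial ring. A $P$-ring is a $k$-ring $R$ with
a $k$-ring map $R\to R[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$, whose coefficients
are the $D_T$.

Put $\Sigma=\{\{1\},\{3\},\{1,3\},\{1,2,3\}\}$. Whenever a member of $\Sigma$
is written as $U\sqcup U'$, at least one of $U$ and $U'$ is in $\Sigma$. Let
$\mathfrak a$ be the two-sided ideal of $A$ generated by $\m$ and the elements
$sD_T$ for $T\in\Sigma$. Then $A/\mathfrak a$ is a cocommutative
$\kb$-bialgebra, and its symmetric algebra $Q$ over $\kb$ gives a center
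$(P,Q)$. The deformations are the $\m$-torsion-free $P$-rings $R$ such that
\[
sD_T(R)\subseteq\m R\qquad\text{for all }T\in\Sigma.
\]

\subsection{}\label{pf-weak}
\emph{Proof of (4)$\Rightarrow$(1) in \ref{thm-tf}.}
Let $P'$ be any amplification of this center. By \ref{division}, there is an
element $\theta\in\sO\tn P'$ such that $\pi\theta=sD_{\{1,2,3\}}$ on all
deformations that are $\sO$-rings.

Put $J_1=J_3=J$ and $J_2=\sO$. For $i=1,2,3$, let $R_i$ be the square-zero
extension of $\sO$ by $\sO x_i\oplus\sO y_i\oplus J_i\ep_i$. Let $A$ act on
$\sO$ through the counit, and on the other summands by
\[
D_\varnothing x_i=y_i,\qquad D_{\{1\}}x_1=\pi\ep_1,\qquad
D_{\{2\}}x_2=\ep_2,\qquad D_{\{3\}}x_3=\pi\ep_3,
\]
all other values being zero. In particular, every $D_T$ kills $y_i$ and
$J_i\ep_i$. Each $R_i$ is a deformation, because
$s\cdot\pi\ep_i=\pi\cdot s\ep_i$. Hence $R=R_1\tn R_2\tn R_3$ is a $P'$-ring.
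Let
\[
\xi\in J\ep_1\tn\sO\ep_2\tn J\ep_3=J\tn J
\]
be the component of $\theta(x_1x_2x_3)$ in the indicated direct summand
of $R$.

The $P$-ring $R[1/\pi]$ is a deformation. So the three maps $R_i\to R[1/\pi]$
are maps of $P'$-rings, and therefore $R\to R[1/\pi]$ is one too. In
$R[1/\pi]$ we have
\[
\theta(x_1x_2x_3)=\frac{s}{\pi}\,D_{\{1,2,3\}}(x_1x_2x_3)
=s\pi\,\ep_1\ep_2\ep_3 .
\]
Thus the multiplication map $J\tn J\to\sO$ sends $\xi$ to $s\pi$.

Because $R_2$ is free over $\sO$, the $P'$-ring $R_1\tn R_2$ is
$\m$-torsion-free, and hence a deformation. Consider its subring
\[
R_{12}=\sO\oplus\sO x_1x_2\oplus\sO y_1y_2\oplus J\ep_1y_2
\oplus\sO y_1\ep_2\oplus\sO\pi\ep_1\ep_2 .
\]
The operators $D_\varnothing$, $D_{\{1\}}$, $D_{\{2\}}$, $D_{\{1,2\}}$ send
$x_1x_2$ to $y_1y_2$, $\pi\ep_1y_2$, $y_1\ep_2$, $\pi\ep_1\ep_2$, respectively.
The other $D_T$ kill it, and all of them kill the last four summands. So
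$R_{12}$ is a $P$-subring. The only member of $\Sigma$ contained in $\{1,2\}$
is $\{1\}$, and $s\pi\ep_1y_2\in\pi R_{12}$. Therefore $R_{12}$ is a
deformation, and its inclusion into $R_1\tn R_2$ is a map of $P'$-rings.

It follows that $R_{12}\tn R_3\to R$ is a map of $P'$-rings. Its image
contains $x_1x_2x_3$, and so it contains $\theta(x_1x_2x_3)$. Looking at the
last summand of $R_{12}$, we see that $\xi=\pi\tn j$ for some $j\in J$. Then
$\pi j=s\pi$, and so $\xi=\pi\tn s$.

The whole construction is symmetric in the indices $1$ and $3$. Applying the
same argument to $R_2\tn R_3$ gives $\xi=s\tn\pi$. By \ref{prufer}, the proof
is complete. \qed

\section{Amplifications along flat centers}

Recall that $\m$ is invertible. Let $(P,Q)$ be a center. We write $Q_n$ for
the free $Q$-ring on $n$ generators and $I_n$ for the kernel of $P_n\to Q_n$.
Thus $I_0=\m$, and for $n\geq1$ the ideal $I_n$ is generated by $n$ copies
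of $I$.

\begin{thm}\label{thm-derived}
If $Q$ is flat over $\kb$, there is a $P$-plethory $P^\sharp$ whose category
of rings is the category of derived deformations defined in \ref{derived}. It
is an amplification of $(P,Q)$.
\end{thm}

Together with \ref{invertible}, this gives the third theorem of the
introduction. The proof is in \ref{pf-derived}.

\subsection{}\label{derived}
\emph{Derived deformations.}
For a $P$-ring $R$, let $R^{[1]}$ be the $P$-ring $(k\times_\kb k)\tn R$. By
sending $(a,b)\in k\times_\kb k$ to $(a,b-a)$, we identify it with
$R\oplus(\m\tn R)$. If $\partial\colon\m\tn R\to R$ denotes multiplication,
then the product on the second summand is
\[
xy=\partial(x)y=\partial(y)x .
\]
Regard $(r,x)\in R^{[1]}$ as an arrow from $r$ to $r+\partial x$, and compose
arrows by adding their second coordinates. This defines a groupoid $R\dq\m$,
the usual model for $R\tn^{\mathbf L}\kb$ (compare~\cite{Drinfeld}). Its
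isomorphism classes form $R/\m R$, and its automorphism groups are
$\Tor_1(R,\kb)$. It is obtained by tensoring $R$ with an equivalence relation
on the $P$-ring $k$, and so it is a groupoid in $P$-rings. Each
$\alpha\in P_n$ therefore acts as a functor $(R\dq\m)^n\to R\dq\m$.

To factor this action through $Q$ is to identify, coherently, operations that
agree in $Q$. Accordingly, a \emph{derived deformation} is a $P$-ring $R$
together with natural isomorphisms
\[
c_r(\alpha,\beta)\colon\alpha(r)\longrightarrow\beta(r)\qquad(r\in R^n)
\]
between these functors, for all $n\geq0$ and all
$(\alpha,\beta)\in E_n=P_n\times_{Q_n}P_n$, such that
\begin{enumerate}
\item $c_r(\alpha,\alpha)$ is the identity, and $c_r(\alpha,\gamma)$ is the
composite of $c_r(\alpha,\beta)$ and $c_r(\beta,\gamma)$;
\item for $n=0$, the map $c\colon k\times_\kb k\to R^{[1]}$ is the canonical
one;
\item $c_r(\alpha(\gamma),\beta(\gamma))=c_{\gamma(r)}(\alpha,\beta)$ for all
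$\gamma\in(P_l)^n$ and $r\in R^l$; and
\item each $c_r\colon E_n\to R^{[1]}$ is a map of $P$-rings.
\end{enumerate}
Conditions (3) and (4) express compatibility with composition on the right
and on the left. A morphism is a map of $P$-rings preserving the $c_r$.

\subsection{}\label{divided}
\emph{Divided points.}
By a \emph{pair} $(B,H)$ we mean a $k$-ring $B$ with an ideal
$H\supseteq\m B$. A \emph{divided point} of the pair in a $k$-ring $R$
consists of a $k$-ring map $g\colon B\to R$ and a $B$-linear map
$d\colon H\to\m\tn R$ such that $d(a)=a\tn1$ for all $a\in\m$.

We then have $\partial d=g$ on $H$. Indeed, for $f\in H$ and all $a\in\m$,
\[
a\tn\partial d(f)=a\,d(f)=d(af)=a\tn g(f),
\]
and $\m$ is invertible. If $R$ is $\m$-torsion-free, then $\partial$ is
injective. In that case $d$ is determined by $g$, and it exists if and only if
$g(H)\subseteq\m R$.

Divided points are contravariant in the pair and covariant in $R$. As a
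functor of $R$, they are represented by the quotient of
$\operatorname{Sym}_B(\m^{-1}\tn H)$ by the relations $\lambda\tn a=\lambda(a)$,
where $\lambda\in\m^{-1}$ and $a\in\m$. No torsion is removed from this ring.

\begin{lemma}\label{product}
Let $(B,H)$ and $(B',H')$ be pairs, and let $H''$ be the ideal of $B\tn B'$
generated by $H$ and $H'$. If $C=B/H$ is flat over $\kb$, then a divided point
of $(B\tn B',H'')$ in $R$ is the same as a divided point of each of the two
pairs in $R$.
\end{lemma}

\begin{proof}
Let $(g,d)$ and $(g',d')$ be divided points. The ideal $H''$ is the image of
\[
\mu\colon(H\tn B')\oplus(B\tn H')\longrightarrow B\tn B',
\]
so they have at most one common extension. Define a $B\tn B'$-linear map $d''$
on the source of $\mu$ by
\[
f\tn b'\mapsto g'(b')\,d(f),\qquad b\tn f'\mapsto g(b)\,d'(f').
\]
We have to show that $d''$ vanishes on the kernel of $\mu$.

Suppose first that $B'$ is flat over $k$, and let $\mu(x,y)=0$. The image of
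$y$ in $C\tn_\kb(H'/\m H')$ maps to zero in $C\tn_\kb(B'/\m B')$. Since $C$ is
flat over $\kb$, it comes from $C\tn_\kb(\m B'/\m H')$. So we can write
\[
y=\sum_j b_j\tn a_jb'_j+\sum_l f_l\tn f'_l,
\]
with $a_j\in\m$, $f_l\in H$, and $f'_l\in H'$. Since $H\tn B'\to B\tn B'$ is
injective, this forces
\[
-x=\sum_j a_jb_j\tn b'_j+\sum_l f_l\tn f'_l .
\]
The map $d''$ takes the same value on corresponding terms of the two
right-hand sides. For the terms indexed by $j$, that value is
$a_j\tn g(b_j)g'(b'_j)$. For the others,
\[
g(f_l)\,d'(f'_l)=\partial d(f_l)\cdot d'(f'_l)
=\partial d'(f'_l)\cdot d(f_l)=g'(f'_l)\,d(f_l).
\]
Hence $d''(x,y)=0$.

In general, write $B'=\tilde B/K$ with $\tilde B$ a polynomial ring, and pull
back $H'$ and $(g',d')$ to $\tilde B$. The first case gives a divided point of
$B\tn\tilde B$. Both of its components vanish on the ideal generated by $K$,
so it descends to $B\tn B'$.
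\end{proof}

\subsection{}\label{weak}
\emph{Division structures.}
A \emph{division structure} on a $P$-ring $R$ assigns to each $r\in R^n$,
$n\geq0$, a divided point $(g_r,d_r)$ of $(P_n,I_n)$ in $R$, where $g_r$ is
evaluation at $r$. The assignment is required to be natural for all maps
$P_n\to P_l$ of $P$-rings. Given such a structure, we put
\[
c_r(\alpha,\beta)=\big(\alpha(r),\,d_r(\beta-\alpha)\big)\in R^{[1]}.
\]
Because $\partial d_r=g_r$, this is an arrow from $\alpha(r)$ to $\beta(r)$,
and $c_r\colon E_n\to R^{[1]}$ is a map of $k$-rings. We call $r$
\emph{coherent} if $c_r$ is a map of $P$-rings.

\begin{lemma}\label{coherent}
In a $P$-ring with a division structure, the coherent elements form a
$P$-subring. A derived deformation is the same as a $P$-ring with a division
structure in which every element is coherent.
\end{lemma}

\begin{proof}
The empty tuple is coherent. Suppose $r_1,\dots,r_n$ are coherent and
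$n\geq1$. The natural map $E_1^{\tn n}\to E_n$ of $P$-rings is surjective,
since $I_n$ is generated by the copies of $I$. Its composite with $c_r$ is the
map induced by the $c_{r_i}$, which is a map of $P$-rings. Therefore the tuple
$r$ is coherent. An element $\gamma\in P_n$ induces a map $E_1\to E_n$ of
$P$-rings, whose composite with $c_r$ is $c_{\gamma(r)}$. So $\gamma(r)$ is
coherent, which proves the first statement.

Let $R$ be a derived deformation. For $f\in I_n$, the arrow $c_r(0,f)$ has
source $0$, so it has the form $(0,d_r(f))$. By (1) and (4) of \ref{derived},
the map $d_r$ is $P_n$-linear. By (3) it is natural, and by (2) and (3) we
have $d_r(a)=a\tn1$ for $a\in\m$. This is a division structure, and it gives
back the maps $c_r$ because they are additive.

Conversely, take a division structure in which every element, and hence every
tuple, is coherent. Conditions (1)--(4) are then immediate, and it remains to
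see that $c_r(\alpha,\beta)$ is natural for arrows $\eta\colon r\to r'$ of
$(R\dq\m)^n$. Write $\eta_i=(r_i,\sum_j a_j\tn t_{ij})$ with $a_j\in\m$. In the
free $P$-ring on generators $e_i$ and $e_{ij}$, put $\gamma_i=e_i$ and
$\gamma'_i=e_i+\sum_j a_je_{ij}$. Then $\eta_i=c_{(r,t)}(\gamma_i,\gamma'_i)$.
By (3) and (4), the four sides of the naturality square are the values of
$c_{(r,t)}$ on
\[
(\alpha(\gamma),\alpha(\gamma')),\quad(\alpha(\gamma'),\beta(\gamma')),\quad
(\alpha(\gamma),\beta(\gamma)),\quad(\beta(\gamma),\beta(\gamma')).
\]
By (1), both composites equal $c_{(r,t)}(\alpha(\gamma),\beta(\gamma'))$.
\end{proof}

\subsection{}\label{pf-derived}
\emph{Proof of \ref{thm-derived}.}
For a $k$-ring $R$, let $V(R)$ be the set of divided points of $(P,I)$ in $R$.
The pair $(k,\m)$ has exactly one divided point. So by \ref{product} and the
flatness of $Q$, the divided points of $(P_n,I_n)$ form the set $V(R)^n$ for
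every $n\geq0$. By \ref{operations}, this makes $V(R)$ a $P$-ring. We thus have
a representable functor $V\colon\Ring_k\to\Ring_P$ with a natural map to
$W_P=\Ring_k(P,-)$. Again by \ref{operations}, a division structure on a
$P$-ring $R$ is the same as a map $R\to V(R)$ of $P$-rings lifting the
canonical map $R\to W_P(R)$.

For any representable functor $\Ring_k\to\Ring_P$ with a map to $W_P$, the
$P$-rings equipped with such a lift are the rings for a $P$-plethory. This is
the adjoint form of \cite[6.7]{BW}, which is valid over any base. Let $T$ be
the plethory obtained from $V$.

By \ref{coherent}, the derived deformations are the $T$-rings in which all
elements are coherent. Maps of $T$-rings preserve coherent elements, so this
class is closed under quotients. It is closed under subobjects and products,
because $\m$ is finitely generated and projective and so $R\mapsto R^{[1]}$
preserves injections and products. By Birkhoff's theorem, it is a variety.
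The coherent elements of a $T$-ring form a $k$-subring, so this variety
contains $k$ and is closed under tensor products. Its finitely generated free
algebras are therefore the tensor powers of the free algebra $P^\sharp$ on one
generator. By \ref{recognition}, it is the category of rings for the
$P$-plethory $P^\sharp$.

Finally, let $R$ be an $\m$-torsion-free $P$-ring. By \ref{divided}, it has at
most one division structure, and it has one exactly when it is a deformation.
Every element is then coherent, because source and target embed $R^{[1]}$ in
the $P$-ring $R\times R$. For the same reason, maps of $P$-rings between
deformations preserve the $c_r$. Thus $P^\sharp$ is an amplification. \qed

\subsection{}
\emph{Remark.}
By \ref{universal}, the plethory $P^\sharp$ maps uniquely to every
$P$-plethory that is an $\m$-flat deformation. In the setting of \cite{BW},
the amplification constructed there is the largest $\m$-torsion-free quotient
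of $P^\sharp$, by \cite[7.2]{BW}. So \ref{thm-derived} describes all of its
rings whenever $P^\sharp$ is $\m$-torsion-free, which we do not claim is
always so. On the other hand, if \ref{thm-tf}(1) fails, then by
\ref{thm-tf} and \ref{thm-derived} some center with $P$ flat and $Q$ trivial
has amplifications, and all of them have torsion.

\section{Free plethories}

We end with a class of centers, over any base, for which $P^\sharp$ is a
polynomial ring. It is then both an amplification and the flat amplification.
Assume that $\m=\pi k$.

\subsection{}\label{free}
\emph{Free centers.}
Let $B=k[e,X,Y]$ be a polynomial ring on $e$ and two sets of variables.
Suppose it has a $k$-$k$-biring structure for which $\unt{k}\to B$ is a map of
birings. Let $L(B)$ be the free plethory on this pointed biring
\cite[6.6]{BW}. Its rings are the $k$-rings $R$ with a $k$-ring section of the
map $\Ring_k(B,R)\to R$ given by evaluation at $e$.

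The ring $L(B)$ is the polynomial ring on the words in $X\sqcup Y$. Indeed, a
section on a polynomial ring can be prescribed freely on the variables, and
letting each letter act on words by concatenation gives the free object on the
empty word.

Suppose that $C=B/(\pi,Y)=\kb[e,X]$ inherits the structure of a
$\kb$-$\kb$-biring. Then $P=L(B)$ and $Q=L(C)$ form a center with $Q$ flat.
The $Q$-rings are the $P$-rings that are killed by $\pi$ and on which $Y$ acts
as zero.

Put $B'=k[e,X,Y/\pi]$. By \ref{divided}, the inclusion $B\to B'$ underlies a
divided point of the pair $(B,(\pi,Y))$. It is the universal one, since a
divided point $(g,d)$ is determined by the values of $g$ on $e$ and $X$ and of
$d$ on $Y$. By \ref{product}, the ring $B'$ is a biring containing $B$ as a
sub-biring.

\begin{prop}\label{prop-free}
For the center of \ref{free}, we have $P^\sharp=L(B')$.
\end{prop}

\begin{proof}
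Restricting divided points along $B\to P$ gives a natural $k$-ring map
$V(R)\to\Ring_k(B',R)$. So every derived deformation is an $L(B')$-ring, and we
get a map $\iota\colon L(B')\to P^\sharp$ of $P$-plethories. The polynomial
ring $L(B')$ is a deformation, so \ref{universal} gives a map in the other
direction. The composite endomorphism of $L(B')$ fixes $X$ and $Y$. It
therefore fixes $Y/\pi$ and is the identity.

It remains to show that $\iota$ is surjective. For $f\in I$, define
$\delta_f\in P^\sharp$ by $d_e(f)=\pi\tn\delta_f$. A $P$-subring of a derived
deformation that is stable under all the $\delta_f$ inherits the division
structure, and so is a $P^\sharp$-subring. The image of $\iota$ contains $e$
and is closed under composition. It is therefore enough to show that
\[
I'=\{f\in I\mid\delta_f\text{ is in the image of }\iota\}
\]
is all of $I$.

Since $d_e$ is $P$-linear, $I'$ is an ideal, and it contains $\pi$ and $Y$. It
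is stable under composition on the right, because
$\delta_{f\circ\alpha}=\delta_f\circ\alpha$ for $\alpha\in P$. Now suppose
$\alpha(0)=0$. Then $\alpha$ sends the arrow $(0,\pi\tn e)$ of $P^{[1]}$ to
$(0,\pi\tn\alpha')$ for some $\alpha'\in P$. Apply the map $P\to P^\sharp$ of
$P$-rings that sends $e$ to $\delta_f$. By \ref{derived}(4), we get
$\delta_{\alpha\circ f}=\alpha'\circ\delta_f$. So $I'$ is stable under all
such $\alpha$, which means that $P/I'$ is a $P$-ring \cite[5.2]{BW}. It is
killed by $\pi$, and $Y$ acts on it as zero. Hence it is a $Q$-ring, and
$I'=I$.
\end{proof}

\subsection{}
\emph{Witt vectors.}
Take $k=\zz$, $\pi=p$, and $B=\zz[e,F]$ with $F$ ring-like. Let $X$ be empty
and $Y=\{F-e^p\}$. Then $P$ is the plethory of a ring endomorphism and
$Q=\unt{\ff_p}$. The plethory $L(B')$ is $\Lambda_p$, whose rings are Joyal's
$\delta$-rings \cite{Joyal}, \cite[6.6]{BW}. In this case \ref{prop-free}
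recovers the description of $\delta$-rings, with or without $p$-torsion, by
derived Frobenius lifts \cite[Remark 2.5]{BS}.

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{AHKN}
B.~Antieau, E.~H\"ubner, D.~Kubrak, and J.~Nuiten.
Derived plethystic algebra. arXiv:2610.12839.

\bibitem{BS}
B.~Bhatt and P.~Scholze.
Prisms and prismatic cohomology.
\emph{Ann. of Math. (2)}, 196:1135--1275, 2022.

\bibitem{Borger}
J.~Borger.
The basic geometry of Witt vectors, I: The affine case.
\emph{Algebra Number Theory}, 5:231--285, 2011.

\bibitem{BW}
J.~Borger and B.~Wieland.
Plethystic algebra.
\emph{Adv. Math.}, 194:246--283, 2005. arXiv:math/0407227.

\bibitem{Drinfeld}
V.~Drinfeld.
On a notion of ring groupoid. arXiv:2104.07090.

\bibitem{EMV}
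E.~E. Enochs, J.~Mart\'inez Hern\'andez, and A.~del Valle.
Coherent rings of finite weak global dimension.
\emph{Proc. Amer. Math. Soc.}, 126:1611--1620, 1998.

\bibitem{HKR}
J.~Hekking, A.~A. Khan, and D.~Rydh.
Deformation to the normal bundle and blow-ups via derived Weil restrictions.
arXiv:2511.19412.

\bibitem{Holeman}
A.~Holeman.
Derived $\delta$-rings and relative prismatic cohomology. arXiv:2303.17447.

\bibitem{Hubner}
E.~H\"ubner.
Animated $\lambda$-rings and Frobenius lifts. arXiv:2404.15040.

\bibitem{Joyal}
A.~Joyal.
$\delta$-anneaux et vecteurs de Witt.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 7:177--182, 1985.

\bibitem{MRR}
A.~Mayeux, T.~Richarz, and M.~Romagny.
N\'eron blowups and low-degree cohomological applications. arXiv:2001.03597.

\bibitem{TW}
D.~O. Tall and G.~C. Wraith.
Representable functors and operations on rings.
\emph{Proc. London Math. Soc. (3)}, 20:619--643, 1970.

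\end{thebibliography}

\end{document}
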